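\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{question}[lemma]{Question}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PF}{\mathrm{PF}}
\newcommand{\hole}{{\diamond}}
\newcommand{\la}{\lambda}
\newcommand{\ph}{\varphi}
\newcommand{\td}{\tilde d}
\title{Upho Posets and Total Positivity of Order Three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Fu, Peng, and Zhang proved that a nonpolynomial integer power series with constant term $1$ is the rank-generating function of an upho poset if all of its Toeplitz minors are nonnegative. We prove that the minors of order at most three suffice, and that three cannot be lowered to two. The posets come from monoids defined on lexicographic languages, and the hardest case uses the arithmetic of Pisot numbers. We also disprove the conjectured greedy characterizations of regular upho and semi-upho functions.
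\end{abstract}

\section{Introduction}

An \emph{upho} (upper homogeneous) poset is one that is isomorphic to every one of its principal order filters. The notion is due to Stanley \cite{St}. The rank-generating functions of finite type $\mathbb N$-graded upho posets, called \emph{upho functions}, were first studied systematically by Gao, Guo, Seetharaman, and Seidel \cite{GGSS}. Hopkins related them to M\"obius functions \cite{H1}, and upho lattices are studied in \cite{H2,HL}. Fu, Peng, and Zhang \cite{FPZ} developed the theory of \emph{regular} upho posets, those that come from monoids, and Matsuoka \cite{Ma} showed that not every upho poset is regular.

A series $\sum c_ix^i$ is \emph{totally positive of order $s$}, or $\PF_s$, if the Toeplitz matrix $(c_{i-j})_{i,j\ge0}$ has no negative minor of order at most $s$. Thus $\PF_2$ means log-concave, and $\PF_\infty$ means totally positive. The main theorem of \cite{FPZ}, which settled a conjecture of \cite{GGSS}, says that nonpolynomial $\PF_\infty$ series in $1+x\Z[[x]]$ are regular upho functions. (Polynomials must be excluded, since an upho poset with more than one element is infinite.) Its proof starts by factoring the numerator and denominator of the series into real linear factors. This is not possible at finite order: for example, $(1+2x+2x^2)/(1-3x+x^2)$ is $\PF_3$.

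\begin{question}
Does some finite order of total positivity force an integer series to be an upho function? If so, what is the least such order?
\end{question}

We show that the answer is three.

\begin{theorem}\label{thm:main}
Every nonpolynomial $\PF_3$ series in $1+x\Z[[x]]$ is a regular upho function.
\end{theorem}

\begin{theorem}\label{thm:sharp}
No upho poset, regular or not, has rank sizes beginning $1,2,4,6,9,13$. In particular, the $\PF_2$ series with coefficients $1,2,4,6,9,13,13,13,\dots$ is not an upho function.
\end{theorem}

A computer-based counterexample at order two, beginning $1,4,11,30$, is reported in \cite[Remark~4.18]{FPZ}. That series is in fact a regular upho function (Example~\ref{ex:greedy}), so a new example is needed.

The characterization of Schur-positive upho posets in \cite[Theorem~1.2]{FPZ} is the case $s=\infty$ of the following.

\begin{cor}\label{cor:schur}
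Let $3\le s\le\infty$, and let $f\in1+x\Z[[x]]$ be nonpolynomial. Then $f$ is $\PF_s$ if and only if it is the rank-generating function of an upho poset whose Ehrenborg function has a nonnegative coefficient at every Schur function with at most $s$ rows. This fails for $s=2$.
\end{cor}

The same constructions show that order two is enough for many series of fast growth.

\begin{theorem}\label{thm:lc}
Let $f=\sum c_ix^i\in1+x\Z[[x]]$ be log-concave. Suppose that, for some integer $a\ge2$, we have $c_2\le(1-1/a)c_1^2+c_1$ and $c_{i+1}\ge(a+2)c_i$ for all $i$. Then $f$ is a regular upho function.
\end{theorem}

We build on two ideas of \cite{FPZ}: relations that change only the first letter of a word, and the greedy lexicographic choice of words, which also underlies Parry's $\beta$-expansions \cite{Pa}. The new ingredient is an estimate with an error term for the number of extensions of a lexicographic segment, together with two ways of gaining room to absorb errors.

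Section~\ref{sec:pre} fixes notation. Section~\ref{sec:lang} turns languages into monoids, and Section~\ref{sec:con} gives the two constructions and Theorem~\ref{thm:lc}. Sections~\ref{sec:pf} and~\ref{sec:exc} prove Theorem~\ref{thm:main}. Section~\ref{sec:counter} contains the counterexamples, and Section~\ref{sec:further} lists what remains open.

\section{Preliminaries}\label{sec:pre}

\subsection{Upho Posets and Monoids}
Let $M$ be a left-cancellative $\mathbb N$-graded monoid generated by finitely many elements of degree one. Left divisibility makes $M$ an upho poset, because $w\mapsto uw$ is an isomorphism onto the filter generated by $u$ \cite[Lemma~5.1]{GGSS}. The \emph{regular upho functions} are exactly the growth series of these monoids \cite[Theorem~1.3]{FPZ}.

\subsection{Power Series}
Log-concave sequences are understood to be nonnegative and without internal zeros. Throughout, $f=\sum c_ix^i\in1+x\Z[[x]]$ is log-concave and nonpolynomial, and all sequences vanish at negative indices. The ratios $r_i=c_i/c_{i-1}$ decrease weakly to a limit $\la\ge1$. We put
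\[
n=c_1,\qquad d_i=c_i-c_{i-1},\qquad g_i(\rho)=c_i-\rho c_{i-1},
\]
\[
\gamma_i(\rho)=g_i(\rho)-g_{i-1}(\rho)=d_i-\rho d_{i-1}.
\]
We write $g_i=g_i(\la)$, $\gamma_i=\gamma_i(\la)$, and $g=\sum g_ix^i=(1-\la x)f$. Finally, $t^-=\max(0,-t)$ and $\ph=(1+\sqrt5)/2$.

\subsection{Pisot Numbers}
A \emph{Pisot number} is a real algebraic integer greater than $1$ whose other conjugates have modulus less than $1$. We use two classical results; see also \cite{Be}.

\begin{theorem}[Pisot \cite{Pi}]\label{thm:pisot}
Let $\la>1$ and $A>0$. If the distances from $A\la^i$ to $\Z$ are square-summable, then $\la$ is a Pisot number and $A\in\mathbb Q(\la)$.
\end{theorem}

\begin{theorem}[Dufresnoy--Pisot \cite{DP}]\label{thm:dp}
Every Pisot number below $\ph$ is a root of $z^l(z^2-z-1)+1$ or $z^l(z^2-z-1)+z^2-1$ for some $l\ge1$, or of $z^6-2z^5+z^4-z^2+z-1$.
\end{theorem}

On $(0,1)$ the first polynomial is positive and the other two are negative. So no Pisot number $\la\le\ph$ has a conjugate in $(0,1)$.

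\section{Monoids from Languages}\label{sec:lang}

\subsection{Admissible Languages}
A nonempty set $L$ of words over a finite alphabet is \emph{factorial} if it is closed under taking prefixes and suffixes. Its words of length $i$ form the set $L_i$, and its \emph{growth series} is $\sum|L_i|x^i$.

\begin{definition}
A factorial language $L$ is \emph{admissible} if there is a letter $\hole$ such that $\hole L\subseteq L$ and, for all words $u,w$ and letters $y$,
\begin{equation}\label{eq:adm}
u\hole w\in L\ \text{ and }\ yw\in L\quad\Longrightarrow\quad uyw\in L.
\end{equation}
\end{definition}

\begin{lemma}\label{lem:monoid}
The growth series of an admissible language is a regular upho function.
\end{lemma}

\begin{proof}
For a letter $y$ and $w\in L$, let $y\circ w$ be $yw$ if $yw\in L$, and $\hole w$ otherwise. This extends to an action of all words on $L$. For $w,v\in L$ we have $w\circ v=w'v$, where $w'$ is obtained from $w$ by replacing some letters by $\hole$.

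If $yw'v\in L$, then $yw'\in L$. Restoring the letters of $w$ from right to left by \eqref{eq:adm} then gives $yw\in L$. Hence $yw\notin L$ implies
\[
y\circ(w\circ v)=\hole(w\circ v)=(y\circ w)\circ v.
\]
The two outer terms also agree when $yw\in L$, by definition. By induction, $\circ$ is associative on $L$. The empty word is an identity, lengths add, and $L_1$ generates. The monoid is left-cancellative because $v$ is a suffix of $w\circ v$.
\end{proof}

The next statement is also a case of \cite[Theorem~1.5]{FPZ}.

\begin{cor}\label{cor:conv}
If $h$ is the growth series of a factorial language $H$ and $q\ge1$ is an integer, then $h/(1-qx)$ is a regular upho function.
\end{cor}

\begin{proof}
Take $q$ new letters, one of them $\hole$. The words $uv$, with $u$ any word in the new letters and $v\in H$, form an admissible language.
\end{proof}

\subsection{Lexicographic Languages}
Take an alphabet $0<1<2<\cdots$ and order words of equal length lexicographically. Call a sequence $L_0,L_1,\dots$ \emph{lexicographic} if $L_0$ consists of the empty word and
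\[
L_i=\bigcup_y\,yI_{y,i},\qquad\text{where each $I_{y,i}$ is an initial segment of $L_{i-1}$.}
\]
Its union is closed under suffixes. Call the sequence \emph{closed} if its union is also closed under prefixes. Let $\Lambda_{y,i}$ be the number of words in $L_i$ with first letter at most $y$, and let $\Lambda_{-1,i}=0$.

For $I\subseteq L_{i-1}$, let $I^+$ be the set of words in $L_i$ that extend a word of $I$ by one letter on the right. In a closed sequence, $I^+$ is an initial segment whenever $I$ is.

\begin{lemma}\label{lem:lexadm}
Suppose that the largest letter $\hole$ of a closed lexicographic sequence has $I_{\hole,i}=L_{i-1}$ for all $i$. Then $L=\bigcup L_i$ is admissible.
\end{lemma}

\begin{proof}
We prove \eqref{eq:adm} by induction on the length of $u$, the empty case being trivial. If $u=zu'$ with $z$ a letter, then $u'yw\in L$ by induction, and $u'yw\le u'\hole w$. The initial segment attached to $z$ contains $u'\hole w$, so it contains $u'yw$.
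\end{proof}

\begin{lemma}\label{lem:ext}
Let $L_0,\dots,L_m$ be closed and lexicographic, and let $0\le\rho\le|L_1|$. Suppose that $\Lambda_{y,i+1}\ge\rho\Lambda_{y,i}-\delta_i$ for all $y$ and all $1\le i<m$, where $\delta_i\ge0$. Then every initial segment $I$ of $L_{m-1}$ satisfies
\[
|I^+|\ge\rho|I|-(\delta_1+\dots+\delta_{m-1}).
\]
\end{lemma}

\begin{proof}
The case $m=1$ is clear. For $m\ge2$, the segment $I$ consists of all words with first letter below some $y$, together with $yJ$ for an initial segment $J\subseteq I_{y,m-1}$. Thus
\[
|I|=\Lambda_{y-1,m-1}+|J|\le\Lambda_{y,m-1},\qquad |I^+|=\min\bigl(\Lambda_{y,m},\ \Lambda_{y-1,m}+|J^+|\bigr).
\]
Apply the hypothesis to both terms of the minimum, and induction to $J$.
\end{proof}

\section{Two Constructions}\label{sec:con}

\subsection{Languages with a Core}
The first construction grows a factorial language around a smaller one. In this subsection, $(d_i)$ is any sequence of nonnegative integers with $d_0=1$.

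\begin{prop}\label{prop:core}
Let $\tau_1\ge\tau_2\ge\dots\ge0$, and put $k_0=1$ and $k_i=\lceil\tau_ik_{i-1}\rceil$. Suppose that $k_i\le d_i$ and $d_{i+1}\le\lceil\tau_id_i\rceil$ for all $i\ge1$. Then $\sum d_ix^i$ is the growth series of a factorial language on $X=\{0,\dots,d_1-1\}$ in which the letters $y\ge k_1$ occur only in first position.
\end{prop}

\begin{proof}
Let $K_0=H_0$ consist of the empty word. Let $K_i\subseteq H_i$ consist of the first $k_i$ and the first $d_i$ words of $XK_{i-1}$. Suppose that these sets exist and are closed under prefixes up to length $m\ge1$.

For $K$ we have $\Lambda_{y,i}=\min(k_i,(y+1)k_{i-1})$, and $k_i\ge\tau_mk_{i-1}$ for $i\le m$. So Lemma~\ref{lem:ext} applies with $\rho=\tau_m$ and $\delta_i=0$. It follows that the first $t$ words of $XK_{m-1}$ have at least $\lceil\tau_mt\rceil$ extensions in $XK_m$, and these form an initial segment. Taking $t=k_m$ and $t=d_m$ completes the induction. The language $\bigcup H_i$ is closed under suffixes because $K_i\subseteq H_i$.
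\end{proof}

If $(d_i)$ is log-concave, the hypotheses hold with $\tau_i=d_{i+1}/d_i$, read as $0$ when $d_i=0$. This recovers \cite[Theorem~1.4]{FPZ}.

\subsection{Languages with a Reserved Letter}
The second construction realizes $f$ directly. Decreases of $g_i$ cause errors in Lemma~\ref{lem:ext}. If their total is less than $1$, integrality absorbs them. Otherwise we exempt one letter from the greedy choice, and the words beginning with that letter compensate.

\begin{prop}\label{prop:res}
The series $f$ is a regular upho function in each of the following cases.
\begin{enumerate}
\item[(a)] The $g_i$ are positive and weakly decreasing.
\item[(b)] There are integers $a,j\ge1$ with $n\ge a+3$ and $(\la-a-1)(\la^j-1)\ge a$ such that, for
\[
E_i(\rho)=1-\rho+a\sum_{l\ge0}g_{i-lj}(\rho),
\]
every $m\ge1$ admits a number $\rho\in[0,r_m]$ with
\begin{equation}\label{eq:star}
\gamma_{m+1}(\rho)+\sum_{i=1}^{m-1}\max\bigl(\gamma_{i+1}(\rho)^-,E_i(\rho)^-\bigr)<E_m(\rho)+1.
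\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
We begin with (b). Put
\[
\alpha_m=1+a\sum_{l\ge1}c_{m-1-lj},\qquad\beta_m=d_m-ac_{m-1}-\alpha_m .
\]
We have $\alpha_m-1<ac_{m-1}/(\la^j-1)\le(\la-a-1)c_{m-1}\le d_m-ac_{m-1}$, so the integer $\beta_m$ is nonnegative. Also
\begin{equation}\label{eq:E}
ag_i(\rho)+\alpha_{i+1}-\rho\alpha_i=E_i(\rho),\qquad \beta_{m+1}-\rho\beta_m=\gamma_{m+1}(\rho)-E_m(\rho).
\end{equation}

Use the letters $0,\dots,n-1$, with $\hole=n-1$, and put $Y=\{a+1,\dots,n-2\}$. Let $\omega_i$ be the prefix of length $i$ of the periodic word $(0^{j-1}a)^\infty$. Define $L_m$ to consist of
\begin{itemize}
\item all of $yL_{m-1}$, for $y<a$ and for $y=\hole$;
\item the words $aw$ with $w\in L_{m-1}$ and $w\le\omega_{m-1}$;
\item the first $\beta_m$ words of $YL_{m-1}$.
\end{itemize}
We show by induction that this is a well-defined closed lexicographic sequence with $|L_m|=c_m$. Lemmas~\ref{lem:lexadm} and~\ref{lem:monoid} then apply. The claim holds for $m=1$, since $\beta_1=|Y|$. Assume it up to length $m$.

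The words of $L_m$ that are at most $\omega_m$ are $\omega_m$ itself and the words $(0^{j-1}a)^{l-1}0^{j-1}yv$ with $l\ge1$, $y<a$ and $v\in L_{m-lj}$. All of these do lie in $L_m$, because each displayed $a$ is followed by a shorter word of the same kind. There are $\alpha_{m+1}$ of them, and their prefixes of length $m-1$ are at most $\omega_{m-1}$. It remains to show that the first $\beta_m$ words of $YL_{m-1}$ have at least $\beta_{m+1}$ extensions in $YL_m$.

For $i\le m$, the number $\Lambda_{y,i}$ equals $(y+1)c_{i-1}$ if $y<a$, equals $\min(d_i,yc_{i-1}+\alpha_i)$ if $a\le y<\hole$, and equals $c_i$ if $y=\hole$. Since $g_i(\rho)\ge0$ for $i\le m$, the first identity in \eqref{eq:E} shows that Lemma~\ref{lem:ext} applies with $\delta_i=\max(\gamma_{i+1}(\rho)^-,E_i(\rho)^-)$. At most one letter of $Y$ has a segment that is neither empty nor full. So there are at least $\rho\beta_m-\sum_{i<m}\delta_i$ extensions. By \eqref{eq:star} and \eqref{eq:E}, this exceeds $\beta_{m+1}-1$, as required.

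For (a), note that $n=\la+g_1\ge2$. Let $L_m$ consist of $\hole L_{m-1}$ and the first $d_m$ words of $\{0,\dots,n-2\}L_{m-1}$. The same argument applies with $\rho=\la$, $\beta_m=d_m$ and every $E_i$ replaced by $0$. Condition \eqref{eq:star} becomes $\gamma_{m+1}+g_1-g_m<1$, which holds because $\gamma_{m+1}\le0$, $g_1\le1$ and $g_m>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lc}]
From $a+2\le r_2\le(1-1/a)n+1$ we get $n\ge a+3$. Apply (b) with $j=1$ and $\rho=r_{m+1}\le r_2$. The hypothesis gives $(a-1)g_1(\rho)\ge\rho-a$, so $E_i(\rho)\ge1+\sum_{l=1}^ig_l(\rho)$ for $1\le i\le m$. Since $\gamma_{m+1}(\rho)\le0$ and $\gamma_{i+1}(\rho)^-\le g_i(\rho)$, condition \eqref{eq:star} holds.
\end{proof}

\section{Totally Positive Series of Order Three}\label{sec:pf}

In this section and the next, $f$ is $\PF_3$. Let $\Delta(i,k,l)\ge0$ denote its Toeplitz minor in rows $i<k<l$ and columns $0,1,2$.

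\subsection{Reduction to Exceptional Series}

\begin{lemma}\label{lem:g}
The series $g$ is log-concave. If it is not a polynomial, then $g_i/d_i$ and
\[
\tau_i:=\max(\la,d_{i+1}/d_i)
\]
are weakly decreasing for $i\ge0$, and $\tau_i\le r_i$ for $i\ge1$.
\end{lemma}

\begin{proof}
As $l\to\infty$, the last row of $\Delta(i,k,l)$ divided by $c_{l-2}$ tends to $(\la^2,\la,1)$. Column operations turn the limiting inequality into $g_ig_{k-1}\ge g_{i-1}g_k$. This gives log-concavity and excludes internal zeros.

Now let all $g_i$ be positive. Then $g_0/d_0=1$ and $g_i/d_i=(r_i-\la)/(r_i-1)$ decreases weakly. So does $\gamma_{i+1}/g_i$, and the product of the two is $d_{i+1}/d_i-\la$. Hence the positive part of this product decreases weakly. Finally, $d_{i+1}/d_i=r_i(r_{i+1}-1)/(r_i-1)\le r_i$.
\end{proof}

\begin{definition}
The series $f$ is \emph{exceptional} if $g$ is not a polynomial, $g_1>1$, and $g_{i+1}<g_i$ for some $i$.
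\end{definition}

\begin{prop}\label{prop:easy}
If $f$ is not exceptional, then it is a regular upho function.
\end{prop}

\begin{proof}
If $g$ is a polynomial, then for some $i$ all the numbers $c_i\la^l$ are integers, so $\la\in\Z$. Apply Proposition~\ref{prop:core} and Corollary~\ref{cor:conv} to $f=g/(1-\la x)$. If $(g_i)$ is weakly increasing, then $\tau_i=d_{i+1}/d_i$. So $(d_i)$ is log-concave, and the same two results apply to $f=\sum d_ix^i/(1-x)$. In the remaining case $g_1\le1$, and Proposition~\ref{prop:res}(a) applies.
\end{proof}

Until the proof of Theorem~\ref{thm:main}, we assume that $f$ is exceptional. Let $p\ge1$ be the last index at which $g_i$ is largest. Then $\tau_i=d_{i+1}/d_i$ for $i<p$, while $\tau_i=\la$ and $\gamma_{i+1}<0$ for $i\ge p$. Put
\[
\mu=\lim g_{i+1}/g_i<1,\qquad\kappa=\frac{1-\mu}{\la-\mu},\qquad\theta=\la-2.
\]
Since the $g_i$ are positive and tend to $0$, the number $\la$ is not an integer. Log-concavity of $g$ gives
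\begin{equation}\label{eq:basic}
g_{i+1}\ge\mu g_i,\qquad d_1^2-d_2\ge(\la-1)(g_1-1)>0,
\end{equation}
the second inequality being a restatement of $g_2\le g_1^2$.

\subsection{Arithmetic Restrictions}

\begin{lemma}\label{lem:pisot}
The number $\la$ is a Pisot number with $N\ge1$ other conjugates, and $\mu$ is one of them. We have
\[
\mu\ge\la^{-1/N},\qquad\kappa\le\frac1{\la+1},\qquad\kappa\le\frac1{N+1}.
\]
Moreover $\la>\ph$. If $\la<\ph^2$ then $N\ge8$, and if $\la<2.1$ then $N\ge10$.
\end{lemma}

\begin{proof}
Put $A=\sum g_i\la^{-i}$. Then $A\la^i-c_i=\sum_{l\ge1}g_{i+l}\la^{-l}$ decays geometrically, so Theorem~\ref{thm:pisot} applies. The traces of $A\la^i$ are rationals with bounded denominators and differ from $c_i$ by $o(1)$, so they equal $c_i$ for large $i$. Hence $g$ is rational, with simple poles exactly at the points $1/\zeta$, where $\zeta\ne\la$ is a conjugate of $\la$.

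By Pringsheim's theorem, the radius of convergence of a series with nonnegative coefficients is a singularity. Thus $\mu=\max|\zeta|$ is a conjugate, and $\la>\ph$ by Theorem~\ref{thm:dp}. The norm of $\la$ is a nonzero integer, so $\la\mu^N\ge1$. The bounds on $\kappa$ follow from $\mu\ge1/\la$ and $1-\mu\le(\la-1)/N$.

The norm of $\la-1$ is also a nonzero integer. If $N=1$, this gives $(\la-1)(1-1/\la)\ge1$, so $\la\ge\ph^2$. Let $N\ge2$. The series $(1-\mu x)g$ has nonnegative coefficients, so the largest modulus $\nu$ of the remaining $N-1$ conjugates is itself one of them. Put $\xi=-\log\mu$ and $\eta=-\log\nu$. Then $\xi\le\eta$ and $\xi+(N-1)\eta\le\log\la$, whence $\xi\eta\le(\log\la)^2/N^2$. Therefore
\[
1\le(\la-1)(1-\mu)(1-\nu)2^{N-2}\le(\la-1)(\log\la)^2\,2^{N-2}/N^2.
\]
Now $(\la-1)(\log\la)^2$ is below $1.5$ for $\la<\ph^2$ and below $0.61$ for $\la<2.1$. On the other hand, $N^2/2^{N-2}$ exceeds $1.53$ for $2\le N\le7$ and exceeds $0.63$ for $2\le N\le9$.
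\end{proof}

Two further minors are needed when $n=4$.

\begin{lemma}\label{lem:four}
Suppose that $n=4$.
\begin{enumerate}
\item[(a)] If $d_2=8$, then $d_l\ge(l+2)2^{l-1}$ for all $l$, and $\la>2$.
\item[(b)] If $d_2=7$ and $d_3\ge15$, then $\la>2$, and there is $M\ge2$ with
\[
\gamma_i=1-\theta(2^i-1)\quad(0\le i\le M),\qquad\gamma_M-\theta\le\gamma_M^2/g_{M-1}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Here $\Delta(1,2,l)=c_l-4c_{l-1}+4c_{l-2}$, so $(1-2x)^2f$ has nonnegative coefficients. Hence $(1-x)f\ge(1-x)/(1-2x)^2$ coefficientwise.

(b) As $\la\ne2$, there is a largest $M\ge2$ with $d_i=2^{i+1}-1$ for all $i\le M$. This gives the formula for $\gamma_i$. The integer $t=d_{M+1}-2d_M$ is not $1$. It is positive: by hypothesis if $M=2$, and otherwise because
\[
0\le\Delta(M-1,M,M+1)=t\,(c_{M-2}^2-c_{M-1}c_{M-3})-(M-3)2^{M-1}-1,
\]
as one finds from $c_i=2^{i+2}-i-3$ for $i\le M$. So $t\ge2$, which gives $\gamma_{M+1}\ge2\gamma_M-\theta$. Log-concavity of $g$ gives $\gamma_{M+1}\le\gamma_M+\gamma_M^2/g_{M-1}$, and the stated inequality follows. If $\ph<\la<2$, then $\gamma_M>0$ and $g_{M-1}-\gamma_M=M-1+\theta M>0$, so that inequality would fail.
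\end{proof}

\subsection{Two Criteria}
We now adapt the two constructions to exceptional series. With $\tau_i$ as in Lemma~\ref{lem:g}, put
\[
k_0=1,\quad k_i=\lceil\tau_ik_{i-1}\rceil,\quad\td_i=d_i-\kappa g_i,\quad\sigma_i=\sum_{l>i}\frac1{\tau_{i+1}\cdots\tau_l}\le\frac1{\la-1}.
\]

\begin{lemma}\label{lem:C}
For $l\ge i$ we have
\begin{equation}\label{eq:dk}
d_l\ge\td_i\,\tau_i\cdots\tau_{l-1},\qquad k_l<(k_i+\sigma_i)\,\tau_{i+1}\cdots\tau_l.
\end{equation}
The series $f$ is a regular upho function if, for some $i\ge1$,
\begin{equation}
\td_i\tau_i\ge\la(k_i+\sigma_i).\tag{$C_i$}
\end{equation}
In particular, either $\td_i\ge k_i+\sigma_i$ or $\td_1\ge\la^2/(\la-1)$ is sufficient.
\end{lemma}

\begin{proof}
The bound on $k_l$ follows from $k_l<\tau_lk_{l-1}+1$. For $i\ge p$, the numbers $d_l/\la^{l-i}$ decrease to
\[
d_i+\sum_{t\ge1}\gamma_{i+t}\la^{-t}=d_i-\frac{g_i}\la+\Bigl(1-\frac1\la\Bigr)\sum_{t\ge1}g_{i+t}\la^{-t}\ge\td_i,
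\]
where we used $g_{i+t}\ge\mu^tg_i$. For $i<p$, combine this with $\td_p/d_p\ge\td_i/d_i$ and with $d_l=d_i\tau_i\cdots\tau_{l-1}$ for $l\le p$.

For $l\le p$, induction gives $k_l\le\lceil\tau_{l-1}d_{l-1}\rceil=d_l$. For $l\ge p$, the inequality $k_l>d_l$ would imply $k_{l+1}>d_{l+1}$. But $(C_i)$ and \eqref{eq:dk} give $k_l<d_l$ for all large $l$. So $k_l\le d_l$ for all $l$, and Proposition~\ref{prop:core} and Corollary~\ref{cor:conv} apply. The last sentence follows from $\tau_i\ge\la$ and $k_1+\sigma_1\le\tau_1+\la/(\la-1)\le\tau_1\la/(\la-1)$.
\end{proof}

\begin{lemma}\label{lem:R}
Let $a,j\ge1$ be integers with $(\la-a-1)(\la^j-1)\ge a$, and put $S_m=\sum_{l\ge0}g_{m-lj}$. Then $f$ is a regular upho function provided that
\begin{enumerate}
\item[(i)] $E_1(\tau_1)>-1$;
\item[(ii)] $E_i(\tau_m)\ge0$ whenever $2\le i\le m$;
\item[(iii)] $aS_m+g_m>g_p+\theta+E_1(\la)^-$ for all $m\ge p$.
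\end{enumerate}
Moreover, if $m=p+t+lj$ with $0\le t<j$ and $l\ge0$, then
\begin{equation}\label{eq:S}
S_m+g_m\ge g_{p+t-j}+g_p\,\mu^t\min\Bigl(2,\frac1{1-\mu^j}\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
We have $n>\la+1>a+2$, so it suffices to check \eqref{eq:star} with $\rho=\tau_m$. Since $E_1(\rho)$ decreases in $\rho$, (i) gives $E_1(\tau_m)>-1$. If $m<p$, then
\begin{equation}\label{eq:rise}
1=g_0(\tau_m)\le g_1(\tau_m)\le\dots\le g_m(\tau_m)=g_{m+1}(\tau_m).
\end{equation}
The left side of \eqref{eq:star} is then $0$ for $m=1$ and $E_1(\tau_m)^-<1$ for $m\ge2$, so \eqref{eq:star} holds by (i) and (ii). If $m\ge p$, the left side is at most $g_p-g_m+E_1(\la)^-$ and the right side is $aS_m-\theta$, so (iii) applies.

For \eqref{eq:S}, put $q=\mu^j$. Then $S_m+g_m\ge g_{p+t-j}+g_p\mu^t(1+q+\dots+q^l+q^l)$, and the last factor equals $2q^l+(1-q^l)/(1-q)$.
\end{proof}

\section{Exceptional Series Are Regular Upho}\label{sec:exc}

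We treat three ranges of $\la$. Inequalities that bound a convex function of $\la$ by a linear one are checked at the endpoints of the relevant interval.

\subsection{Growth Rate at Least $\ph^2$}

\begin{prop}\label{prop:large}
If $\la\ge\ph^2$, then $f$ is a regular upho function.
\end{prop}

\begin{proof}
Take $j=1$ and $a=\lfloor\la-2+1/\la\rfloor\ge1$. Then $(\la-a-1)(\la-1)\ge a$ and $\la<a+3$. Also, $a=1$ exactly when $\la<2+\sqrt3$.

By Lemma~\ref{lem:pisot}, $\td_1\ge\la-1+g_1\la/(\la+1)$. So $\td_1\ge\la^2/(\la-1)$ as soon as
\[
n-\la=g_1\ge2+\frac1\la+\frac2{\la-1}.
\]
This holds when $n\ge a+6$: for $a\ge2$ the right side is at most $3$, and for $a=1$ it is at most $7-\la$. By Lemma~\ref{lem:C} we may therefore assume $n\le a+5$. We verify the conditions of Lemma~\ref{lem:R}.

(i) We have $E_1(\rho)=1+a(n+1)-(a+1)\rho$ and $\tau_1\le n-1$. So $E_1(\tau_1)\ge2a+2-n\ge0$, unless $(a,n)$ is $(1,5)$, $(1,6)$ or $(2,7)$. In these three cases \eqref{eq:basic} gives $d_2\le15$, $21$, $33$, and hence $E_1(\tau_1)\ge-\frac12$, $-\frac25$, $0$, respectively. Note also that $E_1(\la)<0$ only if $(a,n)=(1,5)$ and $\la>\frac72$, and then $E_1(\la)=7-2\la>-\frac12$.

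Next, $\mu>\frac12$ whenever $3<\la<2+\sqrt3$. For $N\ge2$ this follows from $\mu\ge\la^{-1/2}$. For $N=1$, the trace must be $4$ and the norm $\la(4-\la)$ must be $2$, so $\mu=2-\sqrt2$.

(ii) For $2\le i\le m$ we have $E_i(\tau_m)\ge E_1(\tau_m)+g_2(\tau_m)$. If $m<p$, this is positive by \eqref{eq:rise}. If $m\ge p$, then either $E_1(\la)\ge0$ or $g_2\ge\mu g_1>\frac12$.

(iii) We have $S_m\ge1+g_p$ and $g_p>1$. This settles the case $a\ge2$, where $\theta<a+1$, and the case $\la<3$. If $a=1$ and $\la>3$, then $n\ge5$, and \eqref{eq:S} gives $S_m+g_m\ge1+2g_p\ge g_p+6-\la$. Finally, $6-\la>\theta+\max(0,2\la-7)$ because $\la<\frac{15}4$.
\end{proof}

When $\la<\ph^2$, Lemma~\ref{lem:pisot} gives $\la>\ph$, $\mu>0.88$ and $\kappa\le\frac19$. If also $n\ge6$, then $\td_1\ge\frac89d_1\ge\frac{40}9>\ph^3\ge\la^2/(\la-1)$, and Lemma~\ref{lem:C} applies. So in the next two proofs we assume $n\le5$.

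\subsection{Growth Rate between $2$ and $\ph^2$}

\begin{prop}\label{prop:mid}
If $2<\la<\ph^2$, then $f$ is a regular upho function.
\end{prop}

\begin{proof}
We first show that, for $m\ge1$,
\begin{equation}\label{eq:double}
g_m<3\quad\Longrightarrow\quad d_{m+1}>2d_m.
\end{equation}
Otherwise $-\gamma_{m+1}\ge\theta d_m>0$, so $m\ge p$. For all $i\ge m$, the number $-\gamma_{i+1}$ then lies in $(0,0.36)$ and is congruent to $\theta d_i$ modulo $1$. But $\theta d_m<0.36$, $d_{i+1}<\la d_i$ and $d_i\to\infty$. So some $\theta d_i$ lies in $[0.36,0.36\la)\subset[0.36,1)$, a contradiction.

Since $g_1>1$, we have $n\in\{4,5\}$.

\emph{Suppose $n=5$.} By \eqref{eq:basic} and \eqref{eq:double}, $9\le d_2\le13$. If $d_2=13$, then $\tau_1=\frac{13}4$ and $k_1=4$, and $(C_1)$ follows from
\[
\frac{13}4\Bigl(4-\frac{5-\la}9\Bigr)\ge4\la+\frac\la{\la-1}.
\]
If $d_2\le12$, then $k_1=3$ and $k_2\le\lceil3\tau_1\rceil\le d_2-2$. (For $d_2=9$, use $4\la-9\le0.12(5-\la)$, which gives $\la<\frac73$.) As $g_2<7$, we get $\td_2>d_2-1>k_2+\sigma_2$, so $(C_2)$ holds.

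\emph{Suppose $n=4$.} By \eqref{eq:basic} and \eqref{eq:double}, $d_2\in\{7,8\}$. Take $a=1$, and let $j$ be least with $\la^j\ge1+1/\theta$. Then $j\ge2$ and
\begin{equation}\label{eq:j}
\theta(2^{j-1}-1)<1.
\end{equation}
If $j\ge3$, then $\la^2<1+1/\theta$, so $\theta<\frac14$, and $\mu>0.9$ by Lemma~\ref{lem:pisot}.

Now $E_1(\rho)=5-2\rho$ and $\tau_1\le\frac83$, so condition (i) of Lemma~\ref{lem:R} holds. Consider (ii) for $m<p$. By \eqref{eq:rise}, $E_i(\tau_m)\ge6-2\tau_m>0$ if $j=2$, and $E_i(\tau_m)\ge5-2\tau_2$ if $j\ge3$. In the latter case $\tau_2\le\frac52$. Indeed, otherwise $(d_2,d_3)=(8,21)$, and then $g_2^2-g_1g_3=4\la^2-15\la+12<0$. So Lemma~\ref{lem:R} applies once we know that
\begin{equation}\label{eq:goal}
S_i\ge1+\theta\quad(i\ge2),\qquad S_m+g_m>g_p+\theta+\max(0,2\theta-1)\quad(m\ge p).
\end{equation}
Recall that $g_p\ge g_1=2-\theta$.

\emph{Case 1: $j=2$.} Since $g_1>1.38$ and $\mu>0.88$, we have $g_2,g_3>1$, so $S_i\ge2$ for $i\ge2$. By \eqref{eq:S}, $S_m+g_m\ge1.76g_p>g_p+1$. This gives \eqref{eq:goal}.

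\emph{Case 2: $3\le j\le6$.} Here $\mu^j>\frac12$, so \eqref{eq:S} gives $S_m+g_m\ge2(0.9)^5g_p>g_p+\frac14$. Also $S_i\ge(2-\theta)(0.9)^{j-1}\ge1+\theta$, using $\theta<\frac14$ for $j\le4$ and $\theta<\frac1{15}$ for $j\ge5$. This gives \eqref{eq:goal}.

\emph{Case 3: $j\ge7$ and $d_2=8$.} Here $\theta<\frac1{63}$ and $\kappa\le\frac1{11}$, and we use Lemma~\ref{lem:C} instead. We have $k_1=3$, and Lemma~\ref{lem:four}(a) gives
\[
\sigma_1\le\sum_{l\ge3}\frac{d_2}{d_l}\le\sum_{l\ge3}\frac8{(l+2)2^{l-1}}<0.71.
\]
So $\td_1\tau_1\ge\frac83(3-\frac2{11})>7.5>\la(k_1+\sigma_1)$.

\emph{Case 4: $j\ge7$ and $d_2=7$.} Again $\theta<\frac1{63}$. Since $g_2<3$, \eqref{eq:double} gives $d_3\ge15$. Take $M$ from Lemma~\ref{lem:four}(b). If $M<j-1$, then \eqref{eq:j} gives $\frac12<\gamma_M<1$ and $g_{M-1}\ge g_1>1.9$, contradicting $\gamma_M-\theta\le\gamma_M^2/g_{M-1}$.

Hence $M\ge j-1$, so $\gamma_0>\dots>\gamma_{j-1}>0$. Thus $p\ge j-1$, and $g_{t-1}\ge(t/j)g_{j-1}$ for $0\le t<j$. By log-concavity,
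\[
g_{p+t-j}/g_p\ge g_{t-1}/g_{j-1}\ge t/j.
\]
The norm of $\la-2$ is a nonzero integer, so $1/\theta\le(2-\mu)3^{N-1}$. Therefore $\la^j<\la(1+\theta)/\theta<3^N$, and $\mu^j\ge\la^{-j/N}>\frac13$. With $u=t/j$, inequality \eqref{eq:S} now yields
\[
\frac{S_m+g_m}{g_p}\ge u+\frac32\,3^{-u}\ge u+1+\log\frac32-u\log3>1.3\qquad(m\ge p).
\]
This is the second half of \eqref{eq:goal}. For the first half, $S_i\ge g_1$ if $i\le p$, and $S_i\ge\frac12(S_i+g_i)\ge0.65g_1$ if $i>p$.
\end{proof}

\subsection{Growth Rate below $2$}

\begin{prop}\label{prop:small}
If $\la<2$, then $f$ is a regular upho function.
\end{prop}

\begin{proof}
Here $\la>\ph$, $\mu>0.93$, $\kappa\le\frac1{11}$ and $\sigma_i<\ph$. In particular, $-\gamma_{i+1}\le0.07g_i$. We have $n\ge3$. If $n=3$, then $d_2\le3$ by \eqref{eq:basic}, so $-\gamma_2>2\ph-3>0.07g_1$, which is impossible.

\emph{Suppose $n=5$.} Then $\td_1>\frac{11}3>2+\ph$, which gives $(C_1)$ if $k_1=2$. If $k_1\ge3$, then $\tau_1=d_2/4\ge k_1-\frac34$, so $\td_1\tau_1\ge2k_1+2\ge\la k_1+\la/(\la-1)$. Again $(C_1)$ holds.

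\emph{Suppose $n=4$.} We have $3\la-d_2<0.17$, so $d_2\ge5$. By \eqref{eq:basic} and Lemma~\ref{lem:four}, $d_2\le7$, and $d_3\le14$ if $d_2=7$.

\emph{Case 1: $d_2=5$.} Then $\la<1.73$ and $\tau_2\le\tau_1<1.73$, so $d_3\le8$ and $\gamma_3<0$. As $g_2<2.53$, we have $0<-\gamma_i<0.18$ for $i\ge3$. This forces, in turn, $d_3=8$, $\la<1.64$ and $d_4=13$. Log-concavity gives $-\gamma_4\ge-\mu\gamma_3$, so $8\la-13\ge0.93(5\la-8)$. Then $\la>1.65$, so this case does not occur.

\emph{Case 2: $d_2=6$.} Then $k_2\le4$ and $g_2<3.53$. So $\td_2>5.67>4+\ph$, and $(C_2)$ holds.

\emph{Case 3: $(d_2,d_3)=(7,14)$.} Then $\tau_2=2$, $k_2=6$, $k_3\le12$ and $\td_2>6.58$. If $\la\le1.8$, then $\td_2\tau_2>13.05\ge6\la+\la/(\la-1)$, so $(C_2)$ holds. If $\la>1.8$, then $g_3<5.2$ and $\td_3>13.5>k_3+\sigma_3$, so $(C_3)$ holds.

\emph{Case 4: $d_2=7$ and $d_3\le13$.} Then $\tau_i<2$ for $i\ge2$. Apply Proposition~\ref{prop:core} to
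\[
(d_i')=(1,3,d_2-1,d_3-1,\dots),\qquad(\tau_i')_{i\ge1}=(2,\tau_2,\tau_3,\dots).
\]
We have $d_2'=2d_1'$, and $d_{i+1}'\le\tau_id_i-1<\tau_id_i'+1$ for $i\ge2$. The core sizes satisfy $k_1'=2$ and $k_2'\le4$. As in \eqref{eq:dk}, for $l\ge2$,
\[
k_l'<(4+\ph)\tau_3\cdots\tau_l\le\td_2\,\tau_2\cdots\tau_{l-1}\le d_l,
\]
so $k_l'\le d_l'$. We obtain a factorial language on $\{0,1,2\}$ in which $2$ occurs only as a first letter. Adding the words $22,222,\dots$ gives a factorial language with growth series $(1-x)f$. Now use Corollary~\ref{cor:conv}.
\end{proof}

\subsection{Order Three Implies Regular Upho}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:easy} covers the series that are not exceptional. An exceptional series has $\la\ne2$, so it is covered by Proposition~\ref{prop:large}, \ref{prop:mid} or~\ref{prop:small}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:schur}]
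The Ehrenborg function of an upho poset with rank-generating function $f$ is $\prod_if(x_i)$ \cite{GGSS}. By the Cauchy and Jacobi--Trudi identities, its Schur coefficient at a partition $\pi$ is the Toeplitz minor $\det(c_{\pi_i-i+j})$. Conversely, a nonzero Toeplitz minor of order at most $s$ is a skew Jacobi--Trudi determinant. By the Littlewood--Richardson rule, it is a nonnegative combination of the coefficients with at most $s$ rows. Now apply Theorems~\ref{thm:main} and~\ref{thm:sharp}.
\end{proof}

\section{Counterexamples}\label{sec:counter}

\subsection{Order Two Does Not Suffice}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Suppose that such a poset exists. Every element $t$ has two upper covers; let $I(t)$ be the set of elements above both. By inclusion--exclusion, $I(t)$ has $0,2,3,5$ elements at $2,3,4,5$ ranks above $t$. In particular, two elements with a common upper cover have no common lower cover.

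Let $y,y'$ be the two elements of $I(\hat0)$ of rank $3$. As $I(\hat0)$ has only three elements of rank $4$, they have a common upper cover $z$. By homogeneity,
\begin{equation}\label{eq:nocover}
\text{for every $t$, the two lowest elements of $I(t)$ have no common lower cover.}
\end{equation}
Fix an atom $t$. By \eqref{eq:nocover}, its upper covers can be named $u,u'$ so that $u<y$ and $u'<y'$. Every common upper bound of $y$ and $y'$ therefore lies in $I(t)$. There are at least $4+4-5=3$ of these in rank $5$. Hence all three elements of $I(t)$ of rank $5$ lie above $y$.

Let $z'\ne z$ be the other element of $I(t)$ of rank $4$. By \eqref{eq:nocover}, it does not cover $y$, so it covers the other upper cover $y''$ of $u$. The two upper covers of $z'$ belong to $I(t)$, so they lie above both $y$ and $y''$. Thus they are the two lowest elements of $I(u)$. Both cover $z'$, contrary to \eqref{eq:nocover}.
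\end{proof}

\subsection{The Greedy Conjectures}
Conjectures~7.9 and~4.9 of \cite{FPZ} assert that the greedy procedures defined there succeed for every regular upho function and every regular semi-upho function, respectively. Both are false.

\begin{example}\label{ex:greedy}\upshape
On the letters $0<1<2<\hole$, take $I_{\hole,i}=L_{i-1}$. Let $(|I_{0,i}|,|I_{1,i}|,|I_{2,i}|)$ be $(1,1,1)$, $(4,2,1)$, $(11,6,2)$ for $i=1,2,3$, and $(0,0,0)$ afterwards. The sets $I_{0,2}^+,I_{1,2}^+,I_{2,2}^+$ have sizes $11,6,4$, so the sequence is closed. By Lemmas~\ref{lem:lexadm} and~\ref{lem:monoid}, the series with coefficients $1,4,11,30,30,\dots$ is a regular upho function.

Its second greedy monoid has the relations $x_4x_i=x_3x_i$ for $1\le i\le4$, and $x_3x_4=x_2x_4$. Counted by their last letter, the elements of length three number $8+8+8+5=29<30$. So the greedy procedure stops.
\end{example}

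\begin{example}\upshape
All words in two letters, together with a single further letter, form a factorial language with coefficients $1,3,4,8,16,\dots$. This is a regular semi-upho function by \cite[Corollary~3.10]{FPZ}. The greedy procedure keeps $x_1x_1,x_1x_2,x_1x_3,x_2x_1$ in length two, which leaves only $7<8$ words of length three.
\end{example}

\section{Further Directions}\label{sec:further}

We have determined the least sufficient order of total positivity, but not the set of all upho functions. Even the log-concave ones are not classified. Theorems~\ref{thm:sharp} and~\ref{thm:lc} suggest that the obstructions at order two may be confined to slow growth.

\begin{question}
Is there a constant $C$ such that every log-concave series in $1+x\Z[[x]]$ with $\la\ge C$ is an upho function?
\end{question}

The series $(1+x)/(1-3x+x^2)$ is exceptional with $\la=\ph^2$. We know of no exceptional series with smaller growth rate. A negative answer to the next question would make Propositions~\ref{prop:mid} and~\ref{prop:small} unnecessary.

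\begin{question}
Is there a Pisot number below $\ph^2$, of degree at least three, whose next two conjugates in order of modulus are both real and positive?
\end{question}

\end{document}
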